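\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\rn{\mathbb{R}^N}
\def\sn{\mathbb{S}^N}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\hp{\tfrac{\pi}{2}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of segregation for critical polyharmonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Fern\'andez and Salda\~na showed that the symmetric least energy solutions of a critical competitive polyharmonic system segregate as the coupling tends to $-\infty$, and that the supports of their limits form an optimal partition of $\rn$ by smooth domains of known shape. We give a short, self-contained proof. The limit minimizes a norm under an inequality constraint, and the partition is read off from this minimizer by cutting it along an orbit and applying the uniqueness theorem for linear ODEs.
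\end{abstract}

\section{Introduction}

Let $m,N,\ell\in\mathbb N$ with $N>2m$ and $\ell\geq2$, and let $p:=\frac{2N}{N-2m}$. We are concerned with the competitive system
\begin{equation}\label{eq:system}
\begin{cases}
(-\Delta)^m u_i=|u_i|^{p-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in D^{m,2}(\rn)^\Gamma,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=p$. The Hilbert space $D^{m,2}(\rn)$ is obtained by completing $\cC_c^\infty(\rn)$ in the norm $\|u\|^2:=\int_{\rn}u(-\Delta)^mu$, and the superscript $\Gamma$ indicates the following symmetry.

Choose integers $n_1,n_2\geq2$ with $n_1+n_2=N+1$. The group $\Gamma:=O(n_1)\times O(n_2)$ acts on the unit sphere $\sn\subset\R^{n_1}\times\R^{n_2}$. We identify $\sn$ with $\rn\cup\{\infty\}$ through the stereographic projection $\sigma$ from the pole $e:=(0,\ldots,0,1)$, and put $\tilde\gamma:=\sigma\circ\gamma^{-1}\circ\sigma^{-1}$ for $\gamma\in\Gamma$. A function $u$ on $\rn$ is \emph{$\Gamma$-invariant} if $|\det\tilde\gamma'|^{1/p}\,u\circ\tilde\gamma=u$ for all $\gamma\in\Gamma$. A set $\Omega\subset\rn$ is \emph{$\Gamma$-invariant} if $\tilde\gamma(\Omega)\subset\Omega\cup\{\infty\}$ for all $\gamma\in\Gamma$.

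Let $\cN$ be the set of all $(u_1,\ldots,u_\ell)\in[D^{m,2}(\rn)^\Gamma\smallsetminus\{0\}]^\ell$ such that
\begin{equation}\label{eq:nehari}
\|u_i\|^2+\sum_{j\neq i}|\lambda_{ij}|\beta_{ij}\int_{\rn}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}}=\int_{\rn}|u_i|^p,\qquad i=1,\ldots,\ell.
\end{equation}
On $\cN$ the energy of the system equals $\frac mN\sum_i\|u_i\|^2$. As in \cite{cfs}, a \emph{least energy fully nontrivial solution} is a solution of \eqref{eq:system} which lies in $\cN$ and minimizes this quantity there.

Given a $\Gamma$-invariant open set $\Omega\subset\rn$, let $D_0^{m,2}(\Omega)$ be the closure of $\cC^\infty_c(\Omega)$ in $D^{m,2}(\rn)$. We associate to the problem
\begin{equation}\label{eq:dirichlet}
(-\Delta)^mu=|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in D_0^{m,2}(\Omega)^\Gamma,
\end{equation}
the number
\[
c_\Omega^\Gamma:=\inf\Big\{\frac mN\|u\|^2:u\neq0\text{ is a weak solution of \eqref{eq:dirichlet}}\Big\},
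\]
and call a nontrivial solution which attains it a \emph{least energy solution}. Let $\cP_\ell^\Gamma$ consist of the families $\{\Theta_1,\ldots,\Theta_\ell\}$ of nonempty, pairwise disjoint, $\Gamma$-invariant open subsets of $\rn$. A family which minimizes $\sum_ic^\Gamma_{\Theta_i}$ in $\cP_\ell^\Gamma$ is a \emph{$(\Gamma,\ell)$-optimal partition}.

Our aim is to give a simple proof of the main result of Clapp, Fern\'andez and Salda\~na \cite[Theorem 1.2]{cfs}. Below, $\B^d$ is the open unit ball of $\R^d$ and $\cong$ denotes a $\Gamma$-equivariant diffeomorphism.

\begin{theorem}\label{thm:main}
Assume that $\lambda_{ij,k}=\lambda_{ji,k}<0$ and $\lambda_{ij,k}\to-\infty$ as $k\to\infty$ for all $i\neq j$. For each $k$, let $(u_{k,1},\ldots,u_{k,\ell})$ be a least energy fully nontrivial solution of \eqref{eq:system} with $\lambda_{ij}=\lambda_{ij,k}$. Then the following hold along a subsequence.
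\begin{itemize}
\item[$(a)$] Each $u_{k,i}$ converges strongly in $D^{m,2}(\rn)$ to a nonzero function $u_{\infty,i}\in\cC^{m-1}(\rn)$. This function is a least energy solution of \eqref{eq:dirichlet} in
\[
\Omega_i:=\operatorname{int}\overline{\{u_{\infty,i}\neq0\}},
\]
and it belongs to $\cC^{2m,\alpha}(\overline\Omega_i)$ for every $\alpha\in(0,1)$.
\item[$(b)$] $\{\Omega_1,\ldots,\Omega_\ell\}$ is a $(\Gamma,\ell)$-optimal partition.
\item[$(c)$] The sets $\Omega_i$ are smooth and connected, and their closures cover $\rn$. They can be labeled so that
\begin{itemize}
\item[$(c_1)$] $\Omega_1\cong\S^{n_1-1}\times\B^{n_2}$, \ $\Omega_i\cong\S^{n_1-1}\times\S^{n_2-1}\times(0,1)$ for $1<i<\ell$, \ and $\Omega_\ell\cup\{\infty\}\cong\B^{n_1}\times\S^{n_2-1}$;
\item[$(c_2)$] $\overline\Omega_i\cap\overline\Omega_{i+1}\cong\S^{n_1-1}\times\S^{n_2-1}$, \ and $\overline\Omega_i\cap\overline\Omega_j=\emptyset$ whenever $|i-j|\geq2$.
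\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
\emph{In \cite{cfs} the last formula of $(c_1)$ is printed as $\Omega_\ell\cong\B^{n_1}\times\R^{n_2-1}$. This needs correcting. The set $\Omega_\ell$ is the complement of a nonempty compact subset of $\rn$, so large spheres are not null-homotopic in it, whereas $\B^{n_1}\times\R^{n_2-1}$ is contractible. Our formula describes the same set as \cite[Lemma 4.1]{cfs}, and is the one given for $m=1$ in \cite[Theorem 3.1]{css}.}
\end{remark}

Least energy fully nontrivial solutions exist by \cite[Theorem 1.1]{cfs}, a separate result which we neither use nor reprove. Our argument yields the next statement, \cite[Theorem 1.3]{cfs}, without it.

\begin{theorem}\label{thm:partition}
There is a $(\Gamma,\ell)$-optimal partition which satisfies $(c)$.
\end{theorem}

The link between strong competition and optimal partitions goes back to Conti, Terracini and Verzini \cite{ctv}. For $m=1$, Theorem \ref{thm:main} is due to Clapp and Pistoia \cite{cp} when $\ell=2$, and to Clapp, Salda\~na and Szulkin \cite{css} in general. The approach of \cite{css,cfs} was carried over to Einstein manifolds of cohomogeneity one by Fern\'andez, Palmas and Torres Orozco \cite{fpt}, and to fractional orders by Chang-Lara, Fern\'andez and Salda\~na \cite{clfs}.

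The proof in \cite{cfs} goes through the domains. It obtains continuity of the limits from estimates for weighted norms built on iterates of the reduced Laplacian. It then solves \eqref{eq:dirichlet} in auxiliary domains and shows that $c_\Omega^\Gamma$ is strictly monotone, invoking a regularity theorem for critical higher-order equations and a unique continuation theorem for higher-order elliptic operators. None of these ingredients is needed here.

We work instead with the limit functions, which are functions of one variable. On the support of one of them, each of the others vanishes together with its first $m-1$ derivatives, and so may be cut there without leaving $H^m$. By minimality it cannot be cut into two nonzero pieces, so it lives on a single interval of the space left free by the others. Since it solves a linear ODE, it fills that interval. This is Proposition \ref{prop:structure}. It shows in particular that each support lies over a single interval, a point which is asserted without details in \cite{cfs}. Apart from the conformal covariance formula \eqref{eq:covariance}, we use only textbook facts: the Sobolev and Rellich embeddings, interior regularity for linear elliptic equations, and the theory of linear ODEs.

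Several ideas are borrowed. Compactness through these symmetries is due to Ding \cite{d}, and the argument in local coordinates is that of Hebey and Vaugon \cite{hv}; see \cite{bsw} for higher orders. The reduction to one variable appears in \cite{fp,cfs,fpt}, and we claim no novelty for deducing unique continuation from it. That unique continuation excludes gaps is the idea of \cite[Lemma 4.1]{cfs}, and discarding part of a function is a classical device for Nehari constraints. The passage to the limit in Section \ref{sec:segregation} follows \cite{css,cfs}.

Section \ref{sec:symmetry} collects what we need about invariant functions. The limit problem is analyzed in Section \ref{sec:limit}, and the two theorems are proved in Section \ref{sec:segregation}. The Appendix contains a standard approximation lemma.

\section{Compactness and regularity of invariant functions}\label{sec:symmetry}

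We work on the round sphere $(\sn,g)$. Set
\[
P:=\prod_{k=1}^m(-\Delta_g+c_k),\qquad c_k:=\frac{(N-2k)(N+2k-2)}4>0.
\]
As $P$ is a polynomial of degree $m$ in $-\Delta_g$ with positive coefficients, $\langle v,z\rangle:=\int_{\sn}zPv$ extends to a scalar product on $H^m(\sn)$ equivalent to the usual one. After integrating by parts, $\|v\|^2:=\langle v,v\rangle$ is the integral of a pointwise quadratic expression in the derivatives of $v$ of order at most $m$. We write $|\cdot|_p$ for the norm of $L^p(\sn)$.

Let $\psi(\zeta):=\big(\frac2{1+|\zeta|^2}\big)^{(N-2m)/2}$ for $\zeta\in\rn$, and $\iota v:=\psi\cdot(v\circ\sigma^{-1})$. In stereographic coordinates $dV_g=\psi^p\,d\zeta$, and
\begin{equation}\label{eq:covariance}
(-\Delta)^m(\iota v)=\psi^{p-1}\,(Pv)\circ\sigma^{-1}\qquad\text{for }v\in\cC^\infty(\sn);
\end{equation}
see \cite{g}. Thus $\iota$ maps $\cC_c^\infty(\sn\smallsetminus\{e\})$ isometrically onto $\cC_c^\infty(\rn)$. By Lemma \ref{lem:density}, it is an isometry of $H^m(\sn)$ onto $D^{m,2}(\rn)$. It also preserves integrals of expressions which are homogeneous of degree $p$, such as those in \eqref{eq:nehari}. Since $\Gamma$ preserves $dV_g$, we have $|\det\tilde\gamma'|^{1/p}=\psi/(\psi\circ\tilde\gamma)$. So $D^{m,2}(\rn)^\Gamma$ corresponds under $\iota$ to
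\[
H:=\{v\in H^m(\sn):v\circ\gamma=v\text{ for all }\gamma\in\Gamma\}.
\]

The $\Gamma$-orbits are the level sets of the map $q:\sn\to[0,\hp]$, $q(x,y):=\arcsin|y|$, where $(x,y)\in\R^{n_1}\times\R^{n_2}$. We call $q^{-1}(0)$ and $q^{-1}(\hp)$ the \emph{singular orbits}. There are equivariant diffeomorphisms
\begin{align*}
\Phi_0&:\S^{n_1-1}\times\S^{n_2-1}\times(0,\hp)\to q^{-1}(0,\hp),&\Phi_0(\xi,\eta,t)&:=(\xi\cos t,\eta\sin t),\\
\Phi_1&:\S^{n_1-1}\times\B^{n_2}\to q^{-1}[0,\hp),&\Phi_1(\xi,y)&:=(\xi\sqrt{1-|y|^2},y),\\
\Phi_2&:\B^{n_1}\times\S^{n_2-1}\to q^{-1}(0,\hp],&\Phi_2(x,\eta)&:=(x,\eta\sqrt{1-|x|^2}).
\end{align*}

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[$(i)$] $H$ embeds compactly in $L^r(\sn)$ for some $r>p$, and hence in $L^p(\sn)$.
\item[$(ii)$] Every $v\in H$ agrees a.e. with $w\circ q$ for some $w\in H^m_\loc(0,\hp)\subset\cC^{m-1}(0,\hp)$.
\item[$(iii)$] Let $I\subset[0,\hp]$ be an interval, and suppose that $w,w',\ldots,w^{(m-1)}$ vanish at those endpoints of $I$ which lie in $(0,\hp)$. Then $v\,1_{q^{-1}(I)}\in H$.
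\end{itemize}
\end{lemma}

\begin{proof}
On relatively compact sets, a smooth change of coordinates preserves Sobolev norms up to equivalence. Moreover, in the coordinates above an invariant function does not depend on $\xi$ or $\eta$.

$(i)$: The sets $\{|y|<\frac34\}$ and $\{|x|<\frac34\}$ cover $\sn$. On them, $\Phi_1$ and $\Phi_2$ turn $v\in H$ into an $H^m$-function on a ball of dimension $n_2$ or $n_1$, and both numbers are at most $N-1$. Rellich's theorem gives compactness in $L^r$ for every finite $r$ with $\frac1r>\frac12-\frac m{N-1}$. As $\frac1p=\frac12-\frac mN$, some $r>p$ qualifies.

$(ii)$: In the coordinates $\Phi_0$, $v$ is an $H^m_\loc$-function of $t$ alone.

$(iii)$: By assumption, no point masses appear when $w1_I$ is differentiated $m$ times, so $w1_I\in H^m_\loc(0,\hp)$. Using $\Phi_0$, we see that $v\,1_{q^{-1}(I)}$ is locally of class $H^m$ off the singular orbits. Near a singular orbit it agrees a.e. with $v$ or with $0$.
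\end{proof}

We shall use interior regularity for linear elliptic operators in the following form; see \cite[Chapter 13]{t}. Let $U\subset\sn$ be open, $1<s<\infty$ and $0<\alpha<1$. If $v$ is a distribution with $Pv\in L^s_\loc(U)$, then $v\in W^{2m,s}_\loc(U)$. If $Pv\in\cC^{0,\alpha}_\loc(U)$, then $v\in\cC^{2m,\alpha}_\loc(U)$.

\begin{lemma}\label{lem:ode}
Let $I$ be a relatively open interval in $[0,\hp]$ and $U:=q^{-1}(I)$. Assume that $v=w\circ q\in H$ satisfies
\begin{equation}\label{eq:sphere}
Pv=|v|^{p-2}v
\end{equation}
in $U$, in the sense of distributions.
\begin{itemize}
\item[$(i)$] If $w$ vanishes on a nonempty open subinterval of $I$, then $v=0$ in $U$.
\item[$(ii)$] If $\partial U$ contains no singular orbit, then $v\in\cC^{2m,\alpha}(\overline U)$ for every $\alpha\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H}$(i)$, $v\in L^r_\loc(U)$ for some $r>p$. Then $v\in W_\loc^{2m,r/(p-1)}(U)\subset L^{r'}_\loc(U)$, where
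\[
\frac1{r'}=\frac{p-1}r-\frac{2m}N=\frac1r-(p-2)\Big(\frac1p-\frac1r\Big)
\]
if this number is positive, and $r'$ is any finite exponent otherwise. The gain increases with $r$, so finitely many repetitions give $v\in L^s_\loc(U)$ for all $s<\infty$. Hence $v\in W^{2m,s}_\loc(U)$ for all $s<\infty$. Thus $v$ and $|v|^{p-2}v$ are of class $\cC^1$ in $U$, and $v\in\cC^{2m,\alpha}_\loc(U)$.

In the coordinates $\Phi_0$, the operator $\Delta_g$ acts on functions of $t$ as $\frac{d^2}{dt^2}+((n_2-1)\cot t-(n_1-1)\tan t)\frac d{dt}$. So $P$ acts on them as an ordinary differential operator $L$ of order $2m$, with smooth coefficients on $(0,\hp)$ and leading coefficient $(-1)^m$. On $I\cap(0,\hp)$, the function $w$ is a classical solution of the \emph{linear} equation
\[
Lf=|w|^{p-2}f,
\]
whose coefficients are continuous on all of $(0,\hp)$. Therefore $w$ agrees on $\overline I\cap(0,\hp)$ with a solution $f\in\cC^{2m}(0,\hp)$, and uniqueness for the initial value problem gives $(i)$. On $\overline I\cap(0,\hp)$ we have $Lf=|f|^{p-2}f\in\cC^1$, so $f$ is of class $\cC^{2m+1}$ there, endpoints included. Together with the interior regularity, this gives $(ii)$.
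\end{proof}

\section{The limit problem}\label{sec:limit}

For $\bar v=(v_1,\ldots,v_\ell)\in H^\ell$ put $\|\bar v\|^2:=\sum_i\|v_i\|^2$, and define
\[
\cA:=\{\bar v\in H^\ell:\ v_i\neq0,\ \ \|v_i\|^2\leq|v_i|_p^p,\ \ v_iv_j=0\text{ a.e. for }i\neq j\},\qquad c_0:=\inf_{\bar v\in\cA}\|\bar v\|^2.
\]
Large multiples of $\ell$ invariant bump functions with disjoint supports give an element of $\cA$, so $c_0<\infty$. For $z\in H\smallsetminus\{0\}$, the number $\tau(z):=(\|z\|^2/|z|_p^p)^{1/(p-2)}$ satisfies $\|\tau(z)z\|^2=|\tau(z)z|_p^p$. Note that $\tau(z)\leq1$ if and only if $\|z\|^2\leq|z|^p_p$.

\begin{proposition}\label{prop:structure}
Let $\bar v\in\cA$ satisfy $\|\bar v\|^2=c_0$. After relabeling its components, there are numbers $0=a_0<a_1<\cdots<a_\ell=\hp$ such that
\[
\supp v_i=q^{-1}[a_{i-1},a_i],
\]
and $v_i$ solves \eqref{eq:sphere} in the interior $U_i$ of this set.
\end{proposition}

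\begin{proof}
Write $v_i=w_i\circ q$ as in Lemma \ref{lem:H}. Let $K_i$ be the closure of $\{w_i\neq0\}$ in $[0,\hp]$, so that $\supp v_i=q^{-1}(K_i)$, and let
\[
O_i:=[0,\hp]\smallsetminus\bigcup_{j\neq i}K_j.
\]
If $j\neq i$, then $w_i$ vanishes on the open set $\{w_j\neq0\}$, and so do its derivatives. By continuity,
\begin{equation}\label{eq:jet}
w_i=w_i'=\cdots=w_i^{(m-1)}=0\qquad\text{on }(0,\hp)\smallsetminus O_i.
\end{equation}
In particular, $v_i=0$ a.e. outside $q^{-1}(O_i)$. Replacing only the $i$-th component of the minimizer $\bar v$, we obtain
\begin{equation}\label{eq:min}
\|v_i\|\leq\|z\|\qquad\text{if }z\in H\smallsetminus\{0\},\ \ \|z\|^2\leq|z|_p^p,\ \text{ and }z=0\text{ a.e. outside }q^{-1}(O_i).
\end{equation}

\emph{Step 1: $v_i$ solves \eqref{eq:sphere} in $q^{-1}(O_i)$.} The choice $z=\tau(v_i)v_i$ in \eqref{eq:min} shows that $\tau(v_i)=1$, that is, $\|v_i\|^2=|v_i|_p^p$. Let $\varphi\in\cC_c^\infty(q^{-1}(O_i))$ be invariant and $z_s:=v_i+s\varphi$. By \eqref{eq:min}, the function
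\[
s\mapsto\|\tau(z_s)z_s\|=(\|z_s\|/|z_s|_p)^{p/(p-2)}
\]
has a local minimum at $s=0$. Differentiating, we get $\langle v_i,\varphi\rangle=\int_{\sn}|v_i|^{p-2}v_i\varphi$. Neither side changes when a test function is replaced by its average over $\Gamma$, so the identity holds for all $\varphi\in\cC_c^\infty(q^{-1}(O_i))$.

\emph{Step 2: $K_i$ is the closure of one component of $O_i$.} By \eqref{eq:jet}, there is a component $I$ of $O_i$ on which $w_i\not\equiv0$. Its endpoints in $(0,\hp)$ do not belong to $O_i$. So, by \eqref{eq:jet} and Lemma \ref{lem:H}$(iii)$, the functions $z_1:=v_i1_{q^{-1}(I)}\neq0$ and $z_2:=v_i-z_1$ belong to $H$. As both norms are given by local expressions,
\[
\|z_1\|^2+\|z_2\|^2=\|v_i\|^2=|v_i|_p^p=|z_1|_p^p+|z_2|_p^p.
\]
Hence one of the two functions satisfies $\|z\|^2\leq|z|_p^p$. If $z_2\neq0$, that function is nonzero and has smaller norm than $v_i$, contrary to \eqref{eq:min}. Thus $z_2=0$ and $K_i\subset\overline I$. By Step 1 and Lemma \ref{lem:ode}$(i)$, $w_i$ vanishes on no open subinterval of $I$. Therefore $K_i=\overline I$.

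\emph{Step 3: there are no gaps.} By Step 2, the $K_i$ are nondegenerate closed intervals with disjoint interiors, and every endpoint of $K_i$ other than $0$ and $\hp$ belongs to some $K_j$ with $j\neq i$. Label them from left to right. Then the first begins at $0$, the last ends at $\hp$, and consecutive ones share an endpoint. So $K_i=[a_{i-1},a_i]$ and $q^{-1}(O_i)=U_i$, and Step 1 completes the proof.
\end{proof}

\section{Segregation and the optimal partition}\label{sec:segregation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Convergence.} Set $v_{k,i}:=\iota^{-1}u_{k,i}$. If $\bar z\in\cA$, the functions $\iota(\tau(z_i)z_i)$ satisfy \eqref{eq:nehari} for every choice of the $\lambda_{ij}$, and $\tau(z_i)\leq1$. Hence $\|\bar v_k\|^2\leq c_0$ for all $k$. By Lemma \ref{lem:H}$(i)$, along a subsequence $v_{k,i}\to v_i$ weakly in $H$ and strongly in $L^p(\sn)$. From Sobolev's inequality and \eqref{eq:nehari} we get, with $C>0$ independent of $k$,
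\[
C|v_{k,i}|_p^2\leq\|v_{k,i}\|^2\leq|v_{k,i}|_p^p\qquad\text{and}\qquad\int_{\sn}|v_{k,j}|^{\alpha_{ij}}|v_{k,i}|^{\beta_{ij}}\leq\frac{|v_{k,i}|_p^p}{|\lambda_{ij,k}|}\to0\quad(j\neq i).
\]
In the limit, $|v_i|_p^{p-2}\geq C$, $\|v_i\|^2\leq|v_i|_p^p$ and $v_iv_j=0$ a.e. So $\bar v\in\cA$, and
\[
c_0\leq\|\bar v\|^2\leq\liminf_{k\to\infty}\|\bar v_k\|^2\leq\limsup_{k\to\infty}\|\bar v_k\|^2\leq c_0.
\]
Therefore the convergence is strong in $H$, and Proposition \ref{prop:structure} applies to $\bar v$. Put $u_{\infty,i}:=\iota v_i\neq0$.

\emph{Regularity and shape.} The singular orbits lie in $U_1=q^{-1}[0,a_1)$ and $U_\ell=q^{-1}(a_{\ell-1},\hp]$. So $v_i\in\cC^{2m,\alpha}(\overline U_i)$ by Lemma \ref{lem:ode}$(ii)$, and near each singular orbit $v_i$ is either zero or of class $\cC^{2m}$. Off these orbits it is of class $\cC^{m-1}$ by Lemma \ref{lem:H}$(ii)$. Since $\psi>0$, we have
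\[
\Omega_i=\sigma(U_i\smallsetminus\{e\}),
\]
and since $\psi$ and $\sigma^{-1}$ have bounded derivatives of all orders, $u_{\infty,i}\in\cC^{m-1}(\rn)\cap\cC^{2m,\alpha}(\overline\Omega_i)$.

The sets $U_1$, $U_i$ with $1<i<\ell$, and $U_\ell$ are the images under $\Phi_1$, $\Phi_0$ and $\Phi_2$ of
\[
\S^{n_1-1}\times\{|y|<\sin a_1\},\qquad\S^{n_1-1}\times\S^{n_2-1}\times(a_{i-1},a_i),\qquad\{|x|<\cos a_{\ell-1}\}\times\S^{n_2-1},
\]
respectively. They are disjoint, invariant, smooth and, as $n_1,n_2\geq2$, connected. Their closures cover $\sn$. Consecutive closures meet in $q^{-1}(a_i)\cong\S^{n_1-1}\times\S^{n_2-1}$, and the others do not meet. Finally, $e\in U_\ell$, and removing it does not disconnect $U_\ell$ because $N\geq3$. This proves $(c)$ and shows that $\{\Omega_1,\ldots,\Omega_\ell\}\in\cP_\ell^\Gamma$.

\emph{Optimality.} By Lemma \ref{lem:density}, $u_{\infty,i}\in D_0^{m,2}(\Omega_i)^\Gamma$. As $v_i$ solves \eqref{eq:sphere} in $U_i$, the function $u_{\infty,i}$ solves \eqref{eq:dirichlet} in $\Omega_i$. Hence $c^\Gamma_{\Omega_i}\leq\frac mN\|u_{\infty,i}\|^2$. Now let $\{\Theta_1,\ldots,\Theta_\ell\}\in\cP_\ell^\Gamma$ and let $z_i$ be any nontrivial solution of \eqref{eq:dirichlet} in $\Theta_i$. Then $\|z_i\|^2=\int_{\rn}|z_i|^p$ and $z_i=0$ a.e. outside $\Theta_i$, so $(\iota^{-1}z_1,\ldots,\iota^{-1}z_\ell)\in\cA$. Taking the infimum over the $z_i$, we obtain
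\[
\sum_{i=1}^\ell c^\Gamma_{\Omega_i}\leq\frac mN\sum_{i=1}^\ell\|u_{\infty,i}\|^2=\frac mN\,c_0\leq\sum_{i=1}^\ell c^\Gamma_{\Theta_i}.
\]
This is $(b)$. The choice $\Theta_i=\Omega_i$ forces $c^\Gamma_{\Omega_i}=\frac mN\|u_{\infty,i}\|^2$ for each $i$, which completes $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
The convergence argument above, applied to a minimizing sequence in $\cA$, shows that $c_0$ is attained at some $\bar v\in\cA$. The rest of the preceding proof uses only this property of $\bar v$.
\end{proof}

\appendix
\section{An auxiliary result}

\begin{lemma}\label{lem:density}
Let $U\subset\sn$ be open, with smooth or empty boundary. If $v\in H^m(\sn)$ vanishes a.e. outside $U$, then $v$ is a limit in $H^m(\sn)$ of functions in $\cC_c^\infty(U\smallsetminus\{e\})$.
\end{lemma}

\begin{proof}
Use a partition of unity and charts which flatten $\partial U$. Translate each boundary piece slightly into $U$, and mollify all pieces. This approximates $v$ by functions $\varphi\in\cC_c^\infty(U)$. In a chart centered at $e$, let $\chi_\varepsilon:=\chi(\cdot/\varepsilon)$, where $\chi\in\cC_c^\infty(\rn)$ equals $1$ near $0$. Then $(1-\chi_\varepsilon)\varphi\in\cC_c^\infty(U\smallsetminus\{e\})$, and $\|\chi_\varepsilon\varphi\|^2=O(\varepsilon^{N-2m})\to0$ as $\varepsilon\to0$.
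\end{proof}

\end{document}
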